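\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\FL}[1]{\widehat{H^{#1,p}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hd}[1]{\par\smallskip\noindent{\bf #1}}
\newcommand{\eop}{\hfill$\Box$\par\medskip}

\begin{document}
\title{\bf The optimal local well-posedness range for the one-dimensional
Zakharov system in Fourier--Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $1<p<\infty$ and $\|f\|_{\FL{s}}=\|\jb{\xi}^s\hat f\|_{L^{p'}}$. We prove
that the 1D Zakharov system is locally well-posed in
$\FL{k}\times\FL{l}\times\FL{l-1}$, with a locally Lipschitz flow, if and only if
$$l\ge-\tfrac1p,\quad 2k\ge l+\tfrac1{p'},\quad -1\le k-l\le2,\quad
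k>-\tfrac1{p'},\quad l>-\tfrac12-\tfrac1{p'} .$$
For $p\ne2$ norm inflation occurs at every other pair $(k,l)$, so the same
conditions characterize well-posedness with a merely continuous flow. This
extends Pecher's theorem to its optimal range. For $p=2$ it adds the whole
boundary to the open region found by Sanwal.
\end{abstract}

\section{Introduction and main results}
We study Zakharov's model \cite{Z} for Langmuir waves on the real line,
\begin{equation}\label{Z}
iu_t+u_{xx}=nu,\qquad n_{tt}-n_{xx}=(|u|^2)_{xx},\qquad
(u,n,n_t)(0)=(u_0,n_0,n_1),
\end{equation}
with $u$ complex and $n$ real. The data are taken from
$$E=E^{k,l}_p:=\FL{k}\times\FL{l}\times\FL{l-1},\qquad
\|f\|_{\FL{s}}:=\|\jb{\xi}^s\hat f\|_{L^{p'}},\qquad 1<p<\infty .$$

We use the first order formulation of \cite{H}. Put
$\hat g=1_{[-1,1]}\widehat{n_1}$, $u^0=e^{it\partial_x^2}u_0$ and
$$n^0_\pm=\tfrac12\big(n_0\mp\partial_x^{-1}(n_1-g)\big)(x\mp t)
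+\tfrac12\int_0^tg(x\mp t')\,dt' .$$
Then (\ref{Z}) amounts to $n=n_++n_-$ and, with $c=1$,
\begin{equation}\label{IE}
u=u^0-i\int_0^te^{i(t-t')\partial_x^2}(nu)\,dt',\qquad
n_\pm=n_\pm^0\mp\frac12\int_0^te^{\mp c(t-t')\partial_x}(|u|^2)_x\,dt' .
\end{equation}
One has $n_t=(n_--n_+)_x+g$. Speeds $0<c<1$ will arise from rescaling.

For $p=2$, Ginibre, Tsutsumi and Velo \cite{GTV} proved local well-posedness
when $-\frac12<k-l\le1$ and $2k\ge l+\frac12\ge0$. Sanwal \cite{S} obtained the
open region $-1<k-l<2$, $2k>l+\frac12>0$ in dimensions $d\le3$; see also
\cite{CW} for $d=2,3$. For $d\ge4$, Candy, Herr and Nakanishi \cite{CHN}
determined the exact Sobolev range in which the flow is analytic. Ill-posedness
results of various strengths, all for $p=2$, are in \cite{BL,H,DS,CHN,Gr}.
Pecher \cite{P} treated $1<p\le2$ by means of Gr\"unrock's spaces $X^{s,b}_p$
\cite{G}, and found that some $k<0$ and $l<-\frac12$ become admissible.

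Our aim is to find the exact range for every $p$. It is given by
\begin{gather}
l\ge-\frac1p,\qquad 2k\ge l+\frac1{p'},\label{A}\\
-1\le k-l\le2,\label{B}\\
k>-\frac1{p'},\qquad l>-\frac12-\frac1{p'} .\label{C}
\end{gather}

The spaces $X^{s,b}_p$ need $b>1/p$, so they gain fewer than $2/p'$ derivatives
from a nonresonant interaction, instead of two. We therefore let $u$ have a
second component concentrated near the light cone, and $n$ a second component
of large modulation. Weights with a similar purpose were introduced for $p=2$ in
\cite{CHN,S}. Throughout we write
$$\theta=1/p,\quad r=p',\quad \zeta=(\xi,\tau),\quad
\rho=1+|\xi|+|\tau|^{1/2},\quad\sigma=\tau+\xi^2,\quad\sigma_\pm=\tau\pm c\xi .$$
Assume (\ref{A})--(\ref{C}) and let $m=\min(k,l)$. If $p>2$, put $k_0=k$. If
$p\le2$, fix $0<\epsilon<m+\frac32-\theta$ and put
$k_0=\min(k,l+2\theta+2\epsilon)$. Let
$$a=\frac{k_0-m}2,\qquad b=1-\frac{k-k_0}2,\qquad \nu=1+\theta+\min(k_0,2k_0),$$
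and let $\beta=0$ for $k\ge0$, $\beta=\theta/2$ for $k<0$. Our weights are
\begin{align*}
A&=\rho^{-k}\jb{\sigma}^{-b}+\rho^{-m-2}h,&
h&=\jb{\sigma_+}^{-a}+\jb{\sigma_-}^{-a},\\
B_\pm&=\rho^{-l}\jb{\sigma_\pm}^{-1}+B_0,&
B_0&=\rho^{-\nu}(\rho/|\xi|)^{\beta},
\end{align*}
and the solution spaces are defined by
$$\|u\|_X=\|\hat u/A\|_{L^r},\qquad
\|n\|_{Z_\pm}=\|\hat n/B_\pm\|_{L^r}+\|\jb{\xi}^l\hat n\|_{L^r_\xi L^1_\tau}.$$
Their restrictions to the time interval $[0,T]$, for $c=1$, are denoted by
$X(0,T)$ and $Z_\pm(0,T)$.

\begin{theorem}\label{T1}
Let $1<p<\infty$ and assume (\ref{A}), (\ref{B}), (\ref{C}). For every $M>0$
there is $T>0$ such that, for all data of norm less than $M$ in $E$, the system
(\ref{IE}) with $c=1$ has a unique solution $u\in X(0,T)$,
$n_\pm\in Z_\pm(0,T)$. It satisfies $(u,n,n_t)\in C([0,T],E)$, and its
dependence on the data in this ball is real analytic and Lipschitz.
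\end{theorem}

We say that {\it norm inflation} occurs in $E$ if for all $\delta,T,M>0$ there
are Schwartz data of norm at most $\delta$ whose smooth solution satisfies
$\sup_{0\le t\le T}\|(u,n,n_t)(t)\|_E>M$.

\begin{theorem}\label{T2}
Let $1<p<\infty$, and suppose that one of the conditions in
(\ref{A})--(\ref{C}) fails.
\begin{itemize}
\item[(a)] If $p\neq2$, norm inflation occurs in $E$. It also occurs for $p=2$,
except possibly when $l<-\frac12$ and $k\ge l+\frac12$.
\item[(b)] If $p=2$, $l<-\frac12$ and $k\ge l+\frac12$, there are no
$\delta,T>0$ for which the flow is Lipschitz from the Schwartz data of norm at
most $\delta$ in $E$ into $C([0,T],E)$.
\end{itemize}
\end{theorem}

\noindent{\bf Remark:} Thus (\ref{A})--(\ref{C}) are necessary and sufficient
for well-posedness with a locally Lipschitz flow, the notion used in \cite{P}.
For $p\ne2$ they are also necessary for continuity of the flow. In the situation
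of (b) we do not decide whether the flow can be continuous.

\medskip
Section 3 contains the bilinear estimates, and Sections 4 and 5 the proofs of
the theorems. We write $\jb{x}=(1+x^2)^{1/2}$. Sums over $K,K_j$ run over dyadic
numbers $\ge1$. The notation $x\ll y$ means $Cx\le y$ for a sufficiently large
constant $C$. No implicit constant depends on $c\in(0,1]$.

\section{Comparison with earlier results}
\begin{itemize}
\item The hypotheses of \cite[Theorem 1.2]{P} imply (\ref{A})--(\ref{C}). They
also force $-1/p'<k-l<2/p'$, a strip which collapses as $p\to1$. The strip
(\ref{B}) does not depend on $p$.
\item In \cite{P} one always has $k>-\frac1{12}$ and $l>-\frac23$. The true
infima are $k=-\frac14$ and $l=-\frac34$. They are approached simultaneously at
$p=\frac43$.
\item The space $\FL{s}$ scales like $H^{s+1/2-1/p}$. In these terms the
examples in \cite[Section 2]{P} approach the Sobolev pairs
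$(-\frac12,-\frac12)$, $(-\frac16,-\frac56)$ and $(-\frac16,-\frac23)$.
Theorem \ref{T1} approaches $(-\frac12,-1)$ for each $p\le\frac43$. By Theorem
\ref{T2} neither exponent can be lowered. In particular the critical pair
$(-1,-\frac32)$ of \cite{GTV} is out of reach in this scale of spaces.
\item Condition (\ref{C}) follows from (\ref{A}) if $p>\frac43$. For $p<2$ it
says that $\FL{k}\subset H^{-1/2}$ and $\FL{l}\subset H^{-1}$. The restriction
on $l$ comes from a cubic term of the Picard expansion, in which the potential
$(\partial_x^{-1}n)^2$ acts on $u$.
\item For $p=2$ we obtain the closure of the region in \cite{S}. The boundary
parts not covered by \cite{GTV,S} are the two half-lines on $k-l=2$ and
$k-l=-1$, the segment $l=-\frac12$, $\frac12<k\le\frac32$, and the segment
$2k=l+\frac12$, $1\le k\le\frac32$. For $p=2$, Theorem \ref{T2}(a) overlaps with
\cite{H,Gr}, and (b) strengthens the failure of $C^2$ dependence proved in
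\cite{H}.
\end{itemize}

\section{Nonlinear estimates}
Assume (\ref{A})--(\ref{C}). Then $k\ge\frac12-\theta$ and $k\ge\theta-1$,
whence $k\ge-\theta/3$ and $m\ge-\theta$. Either $k_0=k$ and $b=1$, or else
$p\le2$, $m=l$, $k>k_0>\theta$ and $a=\theta+\epsilon\le b<1$. In both cases
\begin{gather*}
0\le a\le b\le1,\qquad b>\theta,\qquad k+2b=m+2+2a>2\theta,\\
\nu\ge k,\qquad\nu>\theta,\qquad\nu+k>\theta .
\end{gather*}
We also have
\begin{equation}\label{sum}
\sum_{K\lesssim R}K^{\theta-k}\lesssim R^d\qquad\text{for }
d\in\{\nu-k,\ m+2-k,\ m+1-l\},\quad R\ge1 .
\end{equation}
Indeed, each such $d$ satisfies $d\ge0$ and $d\ge\theta-k$, and at least one of
these two inequalities is strict.

All three modulations are $O(\rho^2)$. On the set
$P=\{\jb{\sigma}\le10^{-4}\rho^2\}$ we have $|\xi|\ge\rho/3>30$ and
$\jb{\sigma_\pm}\sim\rho^2$. From $k+2b=m+2+2a$ and $a\le b$ we get
\begin{gather}
A\sim\rho^{-k}\jb{\sigma}^{-b}\ \text{ on }P,\qquad
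A\sim\rho^{-m-2}h\ \text{ off }P,\label{A1}\\
A\lesssim\rho^{-k}\big(\jb{\sigma}^{-b}+\jb{\sigma_+}^{-b}
+\jb{\sigma_-}^{-b}\big).\label{A2}
\end{gather}
Since $bp>1$, it follows that
\begin{equation}\label{A3}
\|A1_{\rho\sim K}\|_{L^p_\tau}\lesssim K^{-k},\qquad
\|A1_{\rho\sim K}\|_{L^p_{\xi,\tau}}\lesssim K^{\theta-k},\qquad
\|A\|_{L^p_\tau}\lesssim\jb{\xi}^{-k}.
\end{equation}
For the last bound, note that a shell with $K\gg\jb{\xi}$ contributes
$O(K^{2\theta-k-2b})$. In particular
\begin{equation}\label{emb}
\|\jb{\xi}^k\hat u\|_{L^r_\xi L^1_\tau}\lesssim\|u\|_X,\qquad
X\subset C(\R,\FL{k}),\qquad Z_\pm\subset C(\R,\FL{l}).
\end{equation}
Splitting at $|\tau|=|z|/2$ gives
\begin{equation}\label{conv}
\|\jb{\tau}^{-\alpha}\jb{z-\tau}^{-1}\|_{L^p_\tau}\lesssim\jb{z}^{-\alpha},
\qquad0\le\alpha\le1 .
\end{equation}
The next lemma is \cite[Lemma 3.1]{P}. It follows from H\"older's inequality and
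Fubini's theorem, on $\R$ as well as on $\R^2$.

\begin{lemma}\label{Ho}
$\big\|\int\mathcal K(\zeta,\zeta_1)U(\zeta_1)V(\zeta-\zeta_1)\,d\zeta_1
\big\|_{L^r}\le\sup_\zeta\|\mathcal K(\zeta,\cdot)\|_{L^p}\,
\|U\|_{L^r}\|V\|_{L^r}$.
\end{lemma}

We begin with the Schr\"odinger nonlinearity. Let $A^*=\jb{\sigma}A$.

\begin{prop}\label{PS}
$\|\widehat{nu}/A^*\|_{L^r}\lesssim\|n\|_{Z_\pm}\|u\|_X$.
\end{prop}
{\bf Proof:} By reflection in $x$ we may take the sign $+$. Let
$U=|\hat u|/A$ and $V=|\hat n|/B_+$ have norm one in $L^r$. Write
$\zeta=\zeta_1+\zeta_2$, where $\zeta_1$ is the argument of $\hat u$, and put
$\rho_j=\rho(\zeta_j)$, $R=\rho(\zeta)$, $y=\sigma_+(\zeta)$. We have
\begin{equation}\label{L1}
A^*(\zeta)\gtrsim R^{-m}\jb{y}^{-a}\ \text{ off }P,\qquad
A^*(\zeta)\gtrsim R^{-k}\jb{\sigma}^{1-b}\ \text{ on }P .
\end{equation}
As $\jb{y}\sim R^2$ on $P$, this gives for all $\zeta$
\begin{equation}\label{L2}
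A^*(\zeta)\gtrsim R^{-m}\jb{y}^{-(k-m)/2}\gtrsim R^{-k},\qquad
A^*(\zeta)\gtrsim R^{-m-2(1-b)}\jb{y}^{-a}.
\end{equation}
We use $B_+\le B_0+\rho^{-m}\jb{\sigma_+}^{-1}$ and split the kernel
$A(\zeta_1)B_+(\zeta_2)$ into parts. Let $I(\zeta)$ be the $L^p_{\zeta_1}$ norm
of the part at hand. By Lemma \ref{Ho}, a part is acceptable if $I\lesssim A^*$.

\hd{Step 1: the term $B_0$.} By (\ref{A3}) and $\beta p<1$, the region
$\rho_j\sim K_j$ contributes
$O(K_1^{-k}K_2^{\beta-\nu}\min(K_1,K_2)^{\theta-\beta})$ to $I$. The sum over
$K_2\lesssim K_1\sim R$ is $O(R^{-k})$ because $\nu>\theta$. The sum over
$K_1\sim K_2\gtrsim R$ is $O(R^{\theta-k-\nu})$. The sum over
$K_1\lesssim K_2\sim R$ is $O(R^{\theta-k-\nu})$ if $k<0$, and is $O(R^{-k})$ by
(\ref{sum}) if $k\ge0$. Thus $I\lesssim R^{-k}$.

\hd{Step 2: the term $\rho^{-m}\jb{\sigma_+}^{-1}$.} We first record two bounds
for $L^p$ norms over the shell $\rho_1\sim K$:
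\begin{align}
\|1_P(\zeta_1)\jb{\sigma(\zeta_1)}^{-b}\jb{\sigma_+(\zeta_2)}^{-1}\|_{L^p}
&\lesssim\begin{cases}K^{-\theta}&\text{always},\\
K^{\theta-2}&\text{if }K^2\gg\jb{y},\end{cases}\label{I1}\\
\|h(\zeta_1)\jb{\sigma_+(\zeta_2)}^{-1}\|_{L^p}&\lesssim K^b\jb{y}^{-a}.
\label{I2}
\end{align}
In (\ref{I1}), the $L^p_{\tau_1}$ norm is $O(\jb{y+\xi_1^2-c\xi_1}^{-b})$ by
(\ref{conv}), and the expression in the bracket has $\xi_1$-derivative of size
$K$. If $K^2\gg\jb{y}$, we use instead
$\jb{\sigma_+(\zeta_2)}=\jb{y-\sigma_+(\zeta_1)}\sim K^2$. For (\ref{I2}) we
start from
\begin{equation}\label{I3}
\|h(\zeta_1)\jb{\sigma_+(\zeta_2)}^{-1}\|_{L^p_{\tau_1}}
\lesssim\sum_{c'\in\{0,2c\}}\jb{y-c'\xi_1}^{-a}.
\end{equation}
The set where $\jb{y}\le4\jb{y-c'\xi_1}$ contributes $O(K^\theta\jb{y}^{-a})$.
On its complement $\jb{y}\sim c'|\xi_1|\lesssim c'K$ and
$\jb{y-c'\xi_1}^{-a}\le\jb{y}^{b-a}\jb{y-c'\xi_1}^{-b}$. The contribution is
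then $O(\jb{y}^{-a}(c'K)^b(c')^{-\theta})$, and (\ref{I2}) follows from
$b>\theta$.

\hd{Case 1:} $K\ll R$, so that $\rho_2\sim R$. Put $D=\jb{y}^{1/2}$. If
$K\ll D$, then $\jb{\sigma_+(\zeta_2)}\sim D^2$, and (\ref{A3}), (\ref{sum}),
(\ref{L2}) give
$$I\lesssim R^{-m}D^{-2}\sum_{K\ll D}K^{\theta-k}\lesssim R^{-m}D^{m-k}
\lesssim A^*.$$
If $D\lesssim K\ll R$, then $\zeta\notin P$. By (\ref{A1}), (\ref{I1}) and
(\ref{I2}),
$$I\lesssim R^{-m}\sum_{K\gtrsim D}\big(K^{-k-\theta}+K^{b-m-2}D^{-2a}\big)
\lesssim R^{-m}D^{-2a}\lesssim A^* .$$
Here we used $k+\theta>0$, $k+\theta\ge k-m\ge2a$ and $m+2>b$.

\hd{Case 2:} $K\sim R$. Now $\rho_2^{-m}\lesssim R^\theta$. Hence
$I\lesssim R^{-k}+R^{-m-2+\theta+b}\jb{y}^{-a}\lesssim A^*$ by (\ref{L2}).

\hd{Case 3:} $K\gg R$, so that $\rho_2\sim K$. The part $\zeta_1\in P$
contributes $\sum_{K\gg R}K^{-k+2\theta-2}\lesssim R^{-k}$. If $p>2$, then $b=1$
and $2m+1>0$, and the part $\zeta_1\notin P$ contributes
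$\sum_{K\gg R}K^{-2m-1}\jb{y}^{-a}\lesssim R^{-m}\jb{y}^{-a}\lesssim A^*$.

\hd{Step 3: the remaining part,} where $p\le2$, $\rho_1\gg R$ and
$\zeta_1\notin P$. Lemma \ref{Ho} is too weak here when $p$ is small. Put
$$s=m+1\ge1/r,\qquad\gamma=1-2/r\ge0,\qquad\kappa=2s-\gamma>2\epsilon .$$
Let $U_*(\xi)$ and $V_*(\xi)$ be the $L^r_\tau$ norms of $U$ and $V$, and let
$\Theta(\zeta,\xi_1)=\|U(\zeta_1)V(\zeta-\zeta_1)\|_{L^r_{\tau_1}}$. Then
$\|\Theta\|_{L^r_\tau}=U_*(\xi_1)V_*(\xi-\xi_1)$. By H\"older's inequality in
$\tau_1$ and (\ref{I3}), the part in question is bounded by the sum over $c'$ of
$$F(\zeta)=\int(R+|\xi_1|)^{-2s}\jb{y-c'\xi_1}^{-a}\,\Theta(\zeta,\xi_1)\,d\xi_1 .$$
From now on let $R$ be dyadic and restrict $\zeta$ to the shell $\rho\sim R$. It
suffices to bound $\|F/A^*\|_{L^r}$ by a negative power of $R$.

\hd{Case 1:} $\jb{y}\le4\jb{y-c'\xi_1}$. By (\ref{L2}) and the inequalities of
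Minkowski and H\"older, for each $\xi$,
$$\|F/A^*\|_{L^r_\tau}\lesssim R^{m+2(1-b)}\|(R+|\xi_1|)^{-2s}\|_{L^{1/\gamma}}
\lesssim R^{m+2(1-b)-\kappa}.$$
The $L^r$ norm over $|\xi|\lesssim R$ is thus $O(R^{2(1-b)-s-1/r})$. The
exponent is negative, since $1-b<1/r\le s$.

\hd{Case 2:} $\jb{y}>4\jb{y-c'\xi_1}$. At the cost of a power of $\log(2R)$ we
fix dyadic sizes $\jb{y}\sim Y$ and $\jb{y-c'\xi_1}\sim L$, where
$L\lesssim Y\lesssim R^2$. Then $c'>0$ and $|\xi_1|\sim Y/c'$. Divide the
$y$-axis into intervals $J$ of length $L$. For $y\in J$ the variable $\xi_1$
lies in an interval $I_J$ of length $O(L/c')$, and the $I_J$ have bounded
overlap. Uniformly in $\xi$,
\begin{align*}
\|F\|_{L^r(y\in J)}
&\lesssim(R+Y/c')^{-2s}L^{-a}(L/c')^\gamma\|U_*\|_{L^r(I_J)}\\
&\lesssim(R+Y)^{-\kappa}Y^{-\gamma}L^{\gamma-a}\|U_*\|_{L^r(I_J)} .
\end{align*}
We integrate the $r$-th power in $\xi$ and only then sum over $J$. This gives
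$$\|F/A^*\|_{L^r}\lesssim(R+Y)^{-\kappa}Y^{-\gamma}L^{\gamma-a}\,\Omega,\qquad
\Omega=\sup_J\big\|\sup_{y\in J}1/A^*\big\|_{L^r_\xi},$$
where $1/A^*$ is restricted to $\rho\sim R$, $\jb{y}\sim Y$.

By (\ref{L1}), the points off $P$ contribute $O(R^{m+1/r}Y^a)$ to $\Omega$. So
do the points of $P$ if $b=1$. Suppose $b<1$. On $P$ we have $Y\sim R^2$ and
$\sigma=y+z$, where $z=\xi^2-c\xi$ and $|dz/d\xi|\sim R$. Since $(1-b)r<1$,
$$\int_{|z|\lesssim R^2}\sup_{y\in J}\jb{y+z}^{-(1-b)r}\,dz
\lesssim L+R^{2-2(1-b)r}.$$
So $P$ contributes $O(R^{k-1/r}L^{1/r}+R^{m+1/r}Y^a)$. Altogether
\begin{equation}\label{HH}
\|F/A^*\|_{L^r}\lesssim R^{m+1/r}(R+Y)^{-\kappa}(Y/L)^{a-\gamma}
+1_{\{b<1\}}R^{k-1/r-4s}L^{\theta-a}.
\end{equation}
In the first term we use $a-\gamma\le1/r+\epsilon$ and $R\le R+Y\lesssim R^2$.
In the second we use $a>\theta$ and $k\le s+1$. Thus (\ref{HH}) is
$O(R^{\epsilon-s}+R^{1-3s-1/r+2\epsilon})$. Both exponents are negative, because
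$s\ge\kappa/2>\epsilon$ and $3s+1/r-1=\kappa+s-1/r>2\epsilon$. \eop

For the wave nonlinearity we need a product estimate in one variable.

\begin{lemma}\label{Pr}
With $\xi_2=\xi_1-\xi$,
$$\Big\|\jb{\xi}^l\int\frac{f_1(\xi_1)f_2(\xi_2)\,d\xi_1}
{\jb{\xi_1}^k\jb{\xi_2}^k(\jb{\xi_1}+\jb{\xi_2})}\Big\|_{L^r}
\lesssim\|f_1\|_{L^r}\|f_2\|_{L^r}.$$
\end{lemma}
{\bf Proof:} Let $N=\jb{\xi}$. On $|\xi_1|\le2N$ one of the $\jb{\xi_j}$ has
size $N$. By (\ref{sum}) the kernel has $L^p_{\xi_1}$ norm
$\lesssim N^{l-1-k}\sum_{K\lesssim N}K^{\theta-k}\lesssim1$ there, and Lemma
\ref{Ho} applies. On $|\xi_1|>2N$ the kernel has size $N^l|\xi_1|^{-1-2k}$. If
$k\ge0$, its $L^p$ norm is $O(N^{l-1-2k+\theta})=O(1)$. If $k<0$, then $r>2$,
and we use H\"older's inequality with exponents $r/(r-2),r,r$. Since $k>-1/r$,
it bounds the expression pointwise by
$CN^{l-2k-2/r}\|f_1\|_{L^r}\|f_2\|_{L^r}$. By (\ref{A}),
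$N^{l-2k-2/r}\le N^{-3/r}\in L^r$. \eop

\begin{prop}\label{PW}
For $G=(u\bar v)_x$,
$$\Big\|\frac{\hat G}{\jb{\sigma_\pm}B_\pm}\Big\|_{L^r}
+\Big\|\frac{\jb{\xi}^l\hat G}{\jb{\sigma_\pm}}\Big\|_{L^r_\xi L^1_\tau}
\lesssim\|u\|_X\|v\|_X .$$
\end{prop}
{\bf Proof:} The pair $(k_0,l)$ also satisfies (\ref{A})--(\ref{C}), with the
same $m,a,B_\pm$. Moreover
$\rho^{-k}\jb{\sigma}^{-b}\lesssim\rho^{-k_0}\jb{\sigma}^{-1}$. We may therefore
assume $k=k_0$, $b=1$, and also $\|u\|_X=\|v\|_X=1$.

Let $\zeta=\zeta_1-\zeta_2$ and $R=\rho(\zeta)$. We split
$|\xi|\int|\hat u(\zeta_1)\hat v(\zeta_2)|\,d\zeta_1$ into parts $\mathcal G$.
Let $I(\zeta)$ be the $L^p_{\zeta_1}$ norm of $|\xi|A(\zeta_1)A(\zeta_2)$ over
the corresponding region. The output weights are even, so we may assume
$\rho_2\le\rho_1$, and then $\rho_1\gtrsim R$. Either of the following
properties makes a part acceptable.
\begin{itemize}
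\item[(i)] $\|(R^l+\jb{\xi}^l)\mathcal G\|_{L^r}\lesssim1$. This suffices
because $\jb{\sigma_\pm}^{-1}\in L^p_\tau$. By Lemma \ref{Ho} it holds if
$I\lesssim\min(R^{-l},\jb{\xi}^{-l})$.
\item[(ii)] $I\lesssim R^2B_0$, and in the region
$|\xi|(\jb{\xi_1}+\jb{\xi_2})\lesssim R^2\sim\jb{\sigma_\pm(\zeta)}$. Then Lemma
\ref{Ho} bounds the first norm. The second is bounded by Lemma \ref{Pr} and
(\ref{emb}).
\end{itemize}

\hd{Case 1:} $\zeta_1\notin P$, or $\zeta_2\notin P$ and $\rho_2\sim\rho_1$.
On $\rho_1\sim K$ one factor $A$ is $O(K^{-m-2})$. Applying (\ref{A3}) and
(\ref{sum}) to the other, we get
$$I\lesssim|\xi|\sum_{K\gtrsim R}K^{-m-2}K^{m+1-l}\lesssim|\xi|R^{-l-1}.$$
Since $l+1>0$, (i) holds.

\hd{Case 2:} $\zeta_1\in P$ and $\rho_2\ll\rho_1$. Then
$|\xi|\sim|\xi_1|\sim R$ and $\jb{\sigma_\pm(\zeta)}\sim R^2$. We apply
(\ref{A2}) to $A(\zeta_2)$, with $\rho_2^{-k}\lesssim\max(1,R^{-k})$. For fixed
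$\zeta$ the differences
$$\sigma(\zeta_1)-\sigma(\zeta_2)=\tau+\xi^2+2\xi\xi_2,\qquad
\sigma(\zeta_1)-\sigma_\pm(\zeta_2)=\tau+\xi_1^2\mp c\xi_2$$
have $\xi_2$-derivatives of size $R$. So (\ref{conv}) gives
$I\lesssim R^{1-k-\theta}\max(1,R^{-k})\lesssim R^2B_0$, and (ii) holds.

\hd{Case 3:} $\zeta_1,\zeta_2\in P$ and $\rho_2\sim\rho_1$. Then
$|\xi_1|\sim|\xi_2|\gtrsim R$, and (\ref{conv}) gives
$$I\lesssim|\xi|\,\big\||\xi_2|^{-2k}\jb{\tau+\xi^2+2\xi\xi_2}^{-1}
\big\|_{L^p_{\xi_2}},$$
the norm being taken over the region considered.

\hd{Case 3a:} $k\ge0$. Then $I\lesssim|\xi|^{1-\theta}R^{-2k}$, and (i) follows
from $1-\theta-2k\le-l$.

\hd{Case 3b:} $k<0$ and $|\xi\xi_2|\lesssim R^2$. Since
$\theta-1-2k\le-k\le\theta/3$,
$$I\lesssim|\xi|^{1-\theta}(R^2/|\xi|)^{-2k}
=R^{1-\theta-2k}(R/|\xi|)^{\theta-1-2k}\le R^2B_0 .$$
Where $|\xi|\sim R$, this is $O(R^{-l})$ and (i) holds. Where $|\xi|\ll R$, we
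have $\jb{\sigma_\pm(\zeta)}\sim R^2$ and (ii) holds.

\hd{Case 3c:} $k<0$ and $|\xi\xi_2|\gg R^2$. Then
$|\xi|\lesssim(\jb{\sigma(\zeta_1)}+\jb{\sigma(\zeta_2)})/|\xi_2|$. By Young's
inequality in $\tau$, $\|\mathcal G\|_{L^r_\tau}$ is bounded by a constant times
$$\int\frac{\|1_P\jb{\sigma}\hat u(\xi_1,\cdot)\|_{L^r_\tau}
\|\hat v(\xi_2,\cdot)\|_{L^1_\tau}}{\jb{\xi_1}+\jb{\xi_2}}\,d\xi_1$$
plus the symmetric term. Now (\ref{A1}), (\ref{emb}) and Lemma \ref{Pr} give
$\|\jb{\xi}^l\mathcal G\|_{L^r}\lesssim1$. Since $l<0$, this is (i). \eop

\section{Proof of Theorem \ref{T1}}
Fix $\chi\in C_0^\infty(\R_t)$ equal to $1$ on $[-1,1]$. Let
$\mathcal X_c=X\times Z_+\times Z_-$ be the space belonging to the speed $c$.

\hd{Linear estimates.} For some $M_0$ we have
$A(\xi,\tau')\lesssim\jb{\tau-\tau'}^{M_0}A(\xi,\tau)$ and
$A\gtrsim\jb{\xi}^{-k}\jb{\sigma}^{-M_0}$. The same holds for $B_\pm$, with $l$
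and $\sigma_\pm$. Hence $w^0=\chi\cdot(u^0,n_+^0,n_-^0)$ satisfies
$\|w^0\|_{\mathcal X_1}\lesssim\|(u_0,n_0,n_1)\|_E$. With $\sigma'=\tau'+\xi^2$,
the Fourier transform of $\chi\int_0^te^{i(t-t')\partial_x^2}F\,dt'$ is
$$\frac1{2\pi}\int\frac{\hat\chi(\sigma-\sigma')-\hat\chi(\sigma)}{i\sigma'}
\hat F(\xi,\tau')\,d\tau' .$$
The kernel is $O(\jb{\sigma'}^{-1}(\jb{\tau-\tau'}^{-j}+\jb{\sigma}^{-j}))$ for
every $j$. By Young's inequality and (\ref{A3}), the $X$ norm of this function
is $\lesssim\|\hat F/A^*\|_{L^r}$. In the same way, the $Z_\pm$ norm of the
truncated wave integral is bounded by the left side of Proposition \ref{PW}.

Thus the two integrals in (\ref{IE}), multiplied by $\chi$, define a real
bilinear map $\mathcal B:\mathcal X_c\times\mathcal X_c\to\mathcal X_c$, bounded
uniformly in $c$. Its value on $[0,T]$ depends only on the restrictions of its
arguments to $[0,T]$. To see this, truncate the arguments in $\xi$. This makes
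them continuous functions, commutes with restriction in time, and converges in
norm.

\hd{Rescaling.} For $\Lambda\ge1$ and $w=(u,n_+,n_-)$ let
$$w^\Lambda=(\Lambda^{-3/2}u,\Lambda^{-2}n_+,\Lambda^{-2}n_-)
(x/\Lambda,t/\Lambda^2).$$
This turns (\ref{IE}) with speed $1$ into (\ref{IE}) with speed $1/\Lambda$.

\begin{lemma}\label{Sc}
There is $\eta>0$ such that
$\|\chi w^\Lambda\|_{\mathcal X_{1/\Lambda}}\lesssim
\Lambda^{-\eta}\|w\|_{\mathcal X_1}$.
\end{lemma}
{\bf Proof:} The $L^r_\xi L^1_\tau$ part of the norm acquires the factor
$O(\Lambda^{-1-1/r+\theta})$, since $l\ge-\theta$. Let $Q_A$ be the quotient of
the weight $A$ for speed $1$ at $(\Lambda\xi,\Lambda^2\tau)$ by the weight $A$
for speed $1/\Lambda$ at $(\xi,\tau)$. Let $q_A$ be the supremum, over $\xi$ and
over unit intervals in $\tau$, of the $L^p_\tau$ norm of $Q_A$. Define $q_B$
likewise. H\"older's inequality in the convolution with $\hat\chi$ shows that
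the $L^r$ parts of the norm acquire the factors $O(\Lambda^{3/2-3/r}q_A)$ and
$O(\Lambda^{1-3/r}q_B)$.

Apart from the factor $|\xi|^{-\beta}$ in $B_0$, each summand of a weight has
the form $\rho^{-i}\jb{\sigma_*}^{-j}$, with $j\ge0$ and
$\sigma_*\in\{\sigma,\sigma_+,\sigma_-\}$. Take $\sigma_*$ with speed
$1/\Lambda$ and put $\mu=1+\Lambda\min(1,|\sigma_*|^{1/2})$. Then
$$\frac{\jb{\Lambda^2\sigma_*}}{\jb{\sigma_*}}\sim\mu^2,\qquad
\mu\lesssim\frac{\rho(\Lambda\xi,\Lambda^2\tau)}{\rho(\xi,\tau)}\le\Lambda .$$
So the quotient for this summand is $O(\mu^{-i-2j})$ if $i\ge0$, and
$O(\Lambda^{-i}\mu^{-2j})$ if $i<0$. On unit intervals
$\|\mu^{-d}\|_{L^p_\tau}\lesssim\Lambda^{-d}$ for $0\le d<2\theta$. From
$k\ge-\theta/3$, $b>\theta$ and $m+2+2a>2\theta$ we get
$q_A\lesssim\Lambda^{-d}$ for all $d<5\theta/3$. From $l\ge-\theta$ and
$\nu>\theta$ we get $q_B\lesssim\Lambda^{-d}$ for all $d<\theta$. Finally,
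$\frac32-\frac3r=3\theta-\frac32<\frac{5\theta}3$ and
$1-\frac3r=3\theta-2<\theta$. \eop

Choose $\Lambda=\Lambda(M)$ so large that $\chi(w^0)^\Lambda$ is small in
$\mathcal X_{1/\Lambda}$. The contraction principle gives a small solution of
$w=\chi(w^0)^\Lambda+\mathcal B(w,w)$, which is an analytic and Lipschitz
function of $w^0$. For fixed $\Lambda$, rescaling is an isomorphism from
$\mathcal X_1$ onto $\mathcal X_{1/\Lambda}$. So we obtain a solution on
$[0,\Lambda^{-2}]$, and by (\ref{emb}) it is continuous with values in $E$.

Now take two solutions in $X(0,T)\times Z_+(0,T)\times Z_-(0,T)$ with the same
data. By Lemma \ref{Sc}, for large $\Lambda$ both rescaled solutions are small
in the restriction of $\mathcal X_{1/\Lambda}$ to $[0,1]$. The bound on
$\mathcal B$ forces them to agree there. The norms are invariant under time
translation and the solutions are continuous in time, so they agree on all of
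$[0,T]$. \eop

To treat the endpoints of (\ref{C}) we shall need a logarithmic variant.

\begin{prop}\label{Log}
Let $p=\frac43$, $k=k_0=-\frac14$, $l=-\frac34$, $\eta>0$ and
$\omega(\lambda)=\log^{1/4+\eta}(2+\lambda)$. Divide $A$ and $B_\pm$ by
$\omega(\rho)$. Insert the factor $\omega(|\xi|)$ in the norm of $E$ and in the
$L^r_\xi L^1_\tau$ norms. Then Propositions \ref{PS}, \ref{PW} and the
conclusion of Theorem \ref{T1} hold.
\end{prop}
{\bf Proof:} Conditions (\ref{A}) and (\ref{B}) hold, and there is equality in
(\ref{C}). Strictness in (\ref{C}) was used only in Step 3 of Proposition
\ref{PS} and at the end of Lemma \ref{Pr}. The other estimates persist, because
$\omega$ is increasing and
$\omega(\lambda+\lambda')\lesssim\omega(\lambda)\omega(\lambda')$. In Case 3c of
Proposition \ref{PW} we also use $R^l\omega(R)\lesssim\jb{\xi}^l\omega(|\xi|)$.

In Case 2 of Step 3 we have $b=1$, $\kappa=0$ and $a=\frac14<\gamma=\frac12$, so
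(\ref{HH}) is $O(R^{-1/2})$. In Case 1 of Step 3 and in Lemma \ref{Pr}, the
kernel is now controlled by $\jb{\xi_1}^{-1/2}\omega(|\xi_1|)^{-2}$, which lies
in $L^2$ as required. The resulting bounds are $R^{-1/2}\omega(R)$, which is
summable over dyadic $R$, and $N^{-3/4}\omega(N)$, which lies in $L^4$. \eop

\section{Proof of Theorem \ref{T2}}
Let $\mathcal D$ be the space of data $(u_0,V,-V')$ with $u_0,V$ Schwartz and
$V$ real. We denote its elements by $(u_0,V)$. In (\ref{IE}) we may then take
$n_+^0=V(x-t)$ and $n^0_-=0$. Since $2\partial_xn_+=n_x-n_t$, the norm of $E$
controls that of $n_+$ in $\FL{l}$ on $|\xi|\ge1$.

We use the classical global theory \cite{SS}. Data $\phi\in\mathcal D$ have a
global solution $S_t\phi=(u,n,n_t)(t)$, smooth in $t$ with values in every
$H^j$, and unique in this class. Its Sobolev norms on $[0,1]$ are bounded in
terms of those of $u_0$ and $V$. The Fourier transforms of $\chi nu$ and
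$\chi|u|^2$ decay rapidly. So this solution lies in all the spaces of Section 4,
and coincides with the solutions constructed there.

To prove (a), suppose that norm inflation does not occur. Then for some
$\delta,M>0$ and $0<T\le1$,
\begin{equation}\label{bd}
\|S_t\phi\|_E\le M\qquad\text{for }\phi\in\mathcal D,\ \|\phi\|_E\le\delta,\
0\le t\le T .
\end{equation}
Superposing many distant copies of the data improves this bound.

\begin{lemma}\label{Am}
Assume (\ref{bd}). Let $\psi_1,\psi_2,\psi_3\in\mathcal D$ have norm at most
$\iota$ in $E$, with $\iota$ small, and let $0\le t\le T$. With sums over
$\alpha_1,\alpha_2\in\{\pm1\}$,
\begin{align*}
\Big\|\sum S_t(\alpha_1\psi_1+\alpha_2\psi_2+\alpha_1\alpha_2\psi_3)\Big\|_E
&\lesssim\iota^{2/p}&&\text{if }p\le2,\\
\Big\|\sum\alpha_1\alpha_2S_t(\alpha_1\psi_1+\alpha_2\psi_2)\Big\|_E
&\lesssim\iota^{2p/(p+2)}&&\text{if }p>2 .
\end{align*}
\end{lemma}
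{\bf Proof:} Call the sum $w$. For a sequence $d=(d_j)_{0\le j<J}$ let $|d|_q$
be the normalized $L^q(0,2\pi)$ norm of $\sum d_je^{ij\vartheta}$. For Schwartz
$f$, averaging of a rapidly oscillating periodic factor gives
\begin{equation}\label{av}
\Big\|\jb{\xi}^s\mathcal F\sum_jd_jf(\cdot-jL)\Big\|_{L^q}
\longrightarrow|d|_q\,\|\jb{\xi}^s\hat f\|_{L^q}\qquad(L\to\infty).
\end{equation}
For $\phi_j\in\mathcal D$, the solutions with data $\sum_j\phi_j(\cdot-jL)$ are
bounded in every Sobolev norm, uniformly in $L$. By Arzel\`a--Ascoli and
uniqueness, their translates by $-jL$ converge weakly to $S_t\phi_j$.

Given sequences of signs $d,d'$, consider the four data
$$\phi^L_\alpha=\sum_j\big(\alpha_1d_j\psi_1+\alpha_2d'_j\psi_2
+\alpha_1\alpha_2d_jd'_j\psi_3\big)(\cdot-jL),$$
where $\psi_3=0$ if $p>2$. Let $\Psi$ be a Schwartz function of norm one in the
dual of $E$.

If $p\le2$, Khinchine's inequality provides $d,d'$ with
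$|d|_r+|d'|_r+|dd'|_r\lesssim J^{1/2}$. By (\ref{av}) we can take
$J\sim\iota^{-2}$ such that $\|\phi^L_\alpha\|_E\le\delta$ for large $L$. Each
translate of $\sum_\alpha S_t\phi^L_\alpha$ by $-jL$ tends to $w$. Pairing with
$\sum_j\Psi(\cdot-jL)$ gives
$J|\langle w,\Psi\rangle|\lesssim M|(1,\dots,1)|_p\lesssim J^{1-1/p}$. Hence
$\|w\|_E\lesssim\iota^{2/p}$.

If $p>2$, take Rudin--Shapiro signs $e=(e_i)_{0\le i<H}$, for which
$|e|_\infty\lesssim H^{1/2}$. Let $J=H^2$, $d_{i+Hi'}=e_i$ and
$d'_{i+Hi'}=e_{i'}$. The associated polynomials factor, so
$|d|_r+|d'|_r\lesssim H^{1/2+1/p}$ and $|dd'|_p\lesssim H$. We can thus take
$H\sim\iota^{-2p/(p+2)}$. The translate of
$\sum_\alpha\alpha_1\alpha_2S_t\phi^L_\alpha$ by $-jL$ tends to $d_jd_j'w$.
Pairing with $\sum_jd_jd'_j\Psi(\cdot-jL)$ gives
$H^2|\langle w,\Psi\rangle|\lesssim H$. \eop

Denote the exponent in Lemma \ref{Am} by $q$. Then $q\ge1$, and $q>1$ if
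$p\ne2$. We contradict the lemma by expanding the solution in an auxiliary space
where the problem is well-posed, in the spirit of \cite{BT}. Let
$\delta_u,\delta_V$ be the norms of $u_0,V$ in a space covered by Theorem
\ref{T1} or Proposition \ref{Log}. If they are small, the contraction works on
$[0,1]$ without rescaling. It gives $\|u\|_X\lesssim\delta_u$ and
$\|n_\pm-n^0_\pm\|_{Z_\pm}\lesssim\delta_u^2$ on this interval. Substituting
into (\ref{IE}), we get in the auxiliary norms
\begin{align}
u&=u^0+\dots+\mathcal T^ju^0+O\big(\delta_u(\delta_V^{j+1}+\delta_u^2)\big)
&&(j=1,2),\label{E1}\\
n_+&=\mathcal Q+O(\delta_u^4)&&\text{if }V=0 .\label{E2}
\end{align}
Here $\mathcal Tv=-i\int_0^te^{i(t-t')\partial_x^2}(n_+^0v)\,dt'$, and
$\mathcal Q$ is the wave term of (\ref{IE}) evaluated at $u^0$. With
$\xi=\xi_1-\xi_2$ and $\Phi=\Phi(\xi_1,\xi_2)=\xi(\xi_1+\xi_2-1)$,
\begin{align*}
e^{it\xi_1^2}\widehat{\mathcal Tu^0}(t,\xi_1)&=\frac{-i}{2\pi}\int\!\!\int_0^t
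e^{it'\Phi}dt'\,\hat V(\xi)\widehat{u_0}(\xi_2)\,d\xi_2,\\
e^{it\xi}\hat{\mathcal Q}(t,\xi)&=\frac{-i\xi}{4\pi}\int\!\!\int_0^t
e^{-it'\Phi}dt'\,\widehat{u_0}(\xi_1)\overline{\widehat{u_0}(\xi_2)}\,d\xi_2 .
\end{align*}
There is no cancellation if $\widehat{u_0},\hat V\ge0$ and $|t\Phi|\le1$. In
each case below we bound the Fourier transform of the leading term from below on
an interval. The remainder will be much smaller in mean over that interval. By
H\"older's inequality this gives a lower bound in $L^r$, whichever Lebesgue
exponent the auxiliary space has.

Fix an even $\varphi\in C_0^\infty(-2,2)$ with $0\le\varphi\le1$ and $\varphi=1$
on $[-1,1]$. Below, $\eta>0$ is small and $N,J\to\infty$. Put
$k_*=k+\theta-\frac12$ and $l_*=l+\theta$, so that (\ref{A}) reads
$0\le l_*\le2k_*$. If (\ref{A}) fails, we are in Case 1 or Case 2. For these we
use resonant packets as in \cite{H}:
$$\widehat{f_\pm}=N^{1/2}\varphi\big(N(\xi\mp N-\tfrac12)\big),\qquad
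\widehat{V_N}=N\sum_\pm\varphi\big(N(\xi\pm2N)\big).$$
They have size one in the auxiliary space $E_2^{0,-1/2}$, and sizes $N^{k_*}$
and $N^{l_*}$ in $E$. For their interactions $\Phi=O(1)$, and we fix a small
$t>0$. Given two pieces $\phi,\psi$, we apply Lemma \ref{Am} with
$(\psi_1,\psi_2,\psi_3)=(\phi+\psi,0,0)$ if $p\le2$, and with
$(\psi_1,\psi_2)=(\phi,\psi)$ if $p>2$. On the intervals used, the leading term
of $w$ is then four times the term bilinear in $\phi$ and $\psi$.

\hd{Case 1:} $l_*>\max(k_*,2k_*)$. Take the pieces $(\varepsilon f_\pm,0)$ with
$\varepsilon=N^{-\max(k_*,0)-\eta}$, so that
$\iota\sim\varepsilon N^{k_*}\to0$. On $|\xi-2N|\le1/N$ we have
$|\hat{\mathcal Q}|\gtrsim\varepsilon^2N$. By (\ref{E2}),
$\|w\|_E\gtrsim\varepsilon^2N^{l_*}$. Hence $\|w\|_E/\iota\to\infty$, a
contradiction for every $p$.

\hd{Case 2:} $l_*<0$ and $k_*\ge l_*$. Take the pieces $(\varepsilon_1f_-,0)$
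and $(0,\varepsilon V_N)$, where $\varepsilon\ll t$ is fixed and
$\varepsilon_1=\varepsilon N^{l_*-k_*}\le\varepsilon$. Then
$\iota\sim N^{l_*}\to0$. On $|\xi_1-N-\frac12|\le1/N$ we have
$|\widehat{\mathcal Tu^0}|\gtrsim t\varepsilon\varepsilon_1N^{1/2}$, while the
remainder in (\ref{E1}) is $O(\varepsilon_1\varepsilon^2)$ in $L^2$. So
$\|w\|_E\gtrsim\iota$, a contradiction if $p\ne2$. For $p=2$ this is the region
excluded in (a).

\medskip
Next suppose that (\ref{A}) holds and (\ref{C}) fails. Then $p\le\frac43$. Let
$0\le\varphi_J\le1$ be smooth, supported in $[10,2^{J+1}]$ and equal to $1$ on
$[20,2^J]$. Put $\varepsilon=J^{-1/2-4\eta}$ and $\iota=J^{1/r-1/2}$. The
auxiliary space is that of Proposition \ref{Log}, and $t=\min(T,\frac18)$.

\hd{Case 3:} $k\le-1/r$. Let $\widehat{u_0}=\varepsilon\varphi_J$ and $V=0$. The
norm in $E$ is $O(\varepsilon J^{1/r})=O(\iota)$, and
$\delta_u\lesssim\varepsilon J^{1/2+\eta}=J^{-3\eta}$. For $1\le\xi\le2$ we have
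$\Phi\sim\xi_2>0$. Taking the imaginary part of the time integral,
$$|\hat{\mathcal Q}|\gtrsim\varepsilon^2\int_{20}^{2^J-2}
\frac{1-\cos t\Phi}{\Phi}\,d\xi_2\gtrsim\varepsilon^2J=J^{-8\eta}.$$
The remainder in (\ref{E2}) is $O(J^{-12\eta})$. Lemma \ref{Am} with
$\psi_1=(u_0,0)$ and $\psi_2=\psi_3=0$ gives $J^{-8\eta}\lesssim\iota^q$. This
is false for small $\eta$.

\hd{Case 4:} $l\le-\frac12-1/r$. Let $\widehat{u_0}=\iota\varphi$ and
$\hat V=\varepsilon|\xi|^{1/2}\varphi_J(|\xi|)$. The norms in $E$ are
$O(\iota)$, and $\delta_u\sim\iota$, $\delta_V\lesssim J^{-3\eta}$. For
$|\xi_1|\le1$ we have $\widehat{\mathcal Tu^0}=0$ and
$$e^{it\xi_1^2}\widehat{\mathcal T^2u^0}(t,\xi_1)=-\frac1{4\pi^2}\iint
\mathcal K\,\hat V(\xi_1-\xi_2)\hat V(\xi_2-\xi_3)\widehat{u_0}(\xi_3)\,
d\xi_2\,d\xi_3,$$
where
$$\mathcal K=\int_0^t\!\!\int_0^{t_1}
e^{it_1\Phi(\xi_1,\xi_2)+it_2\Phi(\xi_2,\xi_3)}dt_2\,dt_1
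=\frac1{i\Phi(\xi_2,\xi_3)}\int_0^te^{it_1\Phi(\xi_1,\xi_3)}dt_1
+O(\xi_2^{-4}).$$
Here $\Phi(\xi_2,\xi_3)\sim\xi_2^2$ is positive and $|t\Phi(\xi_1,\xi_3)|\le1$.
Hence $|\widehat{\mathcal T^2u^0}|\gtrsim\iota\varepsilon^2J=\iota J^{-8\eta}$.
The remainder in (\ref{E1}) with $j=2$ is $O(\iota J^{-9\eta}+\iota^3)$. Apply
Lemma \ref{Am} with $\psi_1=(u_0,0)$ and $\psi_2=\psi_3=(0,V/2)$. The four data
are $(u_0,\pm V)$ and twice $(-u_0,0)$, so the leading term of $w$ is
$2\mathcal T^2u^0$. We get $\iota J^{-8\eta}\lesssim\iota^q$, which is false for
small $\eta$.

\hd{Case 5:} (\ref{A}) and (\ref{C}) hold, and (\ref{B}) fails. We use high-low
interactions, as in \cite{DS,CHN}. Let $\varepsilon=N^{-\eta}$ and
$t=N^{-2}/2$. If $k>l+2$, take $\widehat{u_0}=\varepsilon\varphi$ and
$\hat V=\varepsilon N^{-l}\sum_\pm\varphi(\xi\pm N)$, with the auxiliary space
$E_p^{l+2,l}$. On $|\xi_1-N|\le1$ we have
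$|\widehat{\mathcal Tu^0}|\gtrsim\varepsilon^2N^{-l-2}$, so
$\|u(t)\|_{\FL{k}}\gtrsim\varepsilon^2N^{k-l-2}$. If $l>k+1$, take
$\widehat{u_0}=\varepsilon\varphi+\varepsilon N^{-k}\varphi(\xi-N)$ and $V=0$,
with the auxiliary space $E_p^{k,k+1}$. On $|\xi-N|\le1$ we have
$|\hat{\mathcal Q}|\gtrsim\varepsilon^2N^{-k-1}$, so the solution has norm
$\gtrsim\varepsilon^2N^{l-k-1}$ in $E$. In both cases the auxiliary exponents
satisfy (\ref{A})--(\ref{C}), the data are $O(\varepsilon)$ in $E$, and
(\ref{bd}) is violated. This proves (a).

\hd{Proof of (b).} Let $p=2$, $l<-\frac12$ and $T\le1$. If $k\ge0$, compare the
data $(\varepsilon N^{-k}f_-,\varepsilon V_N)$ and $(\varepsilon N^{-k}f_-,0)$
for a small fixed $\varepsilon$. Their distance in $E$ tends to zero. By the
computation of Case 2, the solutions at time $t$ differ by
$\gtrsim t\varepsilon^2$ in $H^k$.

If $k<0$, we use the classical decay instability of the three-wave system
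$$i(F_t+2F_z)=HG,\qquad i(G_t-2G_z)=\bar HF,\qquad iH_t=F\bar G .$$
Let $\psi=\varphi(\cdot/10)$, and take the data
$(F,G,H)=(\Gamma\psi,0,\varepsilon\psi)$ with $\Gamma$ large. For
$\varepsilon=0$ the solution is $(\Gamma\psi(z-2t),0,0)$. For small
$\varepsilon$ this semilinear hyperbolic system therefore has a smooth,
compactly supported solution on $[0,T]$. By finite speed of propagation it is
independent of $z$ on $|z|\le1$. The linearization there gives
$H_{tt}=\Gamma^2H$, so $H=\varepsilon\cosh\Gamma t+O_\Gamma(\varepsilon^2)$. Fix
$\varepsilon>0$ such that $\|H(T)\|_{L^2}\ge\varepsilon\cosh\Gamma T$.

Let $z=x/N$ and $e_\pm=e^{i(\xi_\pm x-\xi_\pm^2t)}$, where
$\xi_\pm=\frac12\pm N$. Put $e_0=e_+\bar e_-=e^{2iN(x-t)}$ and
$$\tilde u=N^{-1/2}(Fe_++Ge_-),\qquad\tilde n_+=He_0+\bar H\bar e_0,\qquad
\tilde n_-=0 .$$
Let $\mathcal Y^{b}=X^{0,b}\times X_+^{-1/2,b}\times X_-^{-1/2,b}$ be the product
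of the usual $L^2$-based Bourgain spaces on $[0,T]$, with the modulations
$\sigma,\sigma_+,\sigma_-$. The approximation is bounded in $\mathcal Y^{5/8}$,
uniformly in $N$. When it is inserted in the equations, the errors are of three
kinds:
\begin{itemize}
\item terms of size $O(1/N)$ in $\mathcal Y^0$;
\item $N^{-1/2}HFe_0e_+$ and $N^{-1/2}\bar HG\bar e_0e_-$ in the equation for
$u$, with modulation $\sim N^2$;
\item $F\bar Ge_0$ and its conjugate in the equation for $n_-$, with modulation
$\sim N$.
\end{itemize}
The last two kinds are bounded in $\mathcal Y^0$, and their Fourier transforms
decay rapidly away from the stated modulations. So the total error tends to zero
in $\mathcal Y^{-1/3}$.

By \cite{GTV} (see also \cite[Section 2]{H}), the nonlinearity is a bounded
bilinear map from $\mathcal Y^{5/8}$ to $\mathcal Y^{-1/3}$. On an interval of
length $T'$ the Duhamel operator maps back with norm $O(T'^{1/24})$. Solve for
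the difference by contraction on successive short intervals, whose number does
not depend on $N$. It follows that the true solution with the same data differs
from the approximation by $o(1)$ in
$C([0,T],L^2\times H^{-1/2}\times H^{-1/2})$. The same holds for
$\varepsilon=0$.

As $k<0$ and $l<-\frac12$, both data tend to zero in $E$. Their distance is
$O(\varepsilon N^{l+1/2})$. Looking at $N\le\xi\le3N$, we see that the solutions
at time $T$ have distance $\gtrsim\varepsilon N^{l+1/2}\cosh\Gamma T$ for large
$N$. The implicit constants do not depend on $\Gamma$, which is arbitrary. Hence
the flow is not Lipschitz. \eop

\end{document}
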